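\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\wt}{\mathrm{wt}_{SR}}

\begin{document}
\title{The Sum-Rank BCH Bound\\by Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the sum-rank BCH bound of Mart{\'i}nez-Pe\~{n}as
for cyclic-skew-cyclic codes. A codeword is combined with its Frobenius
conjugate so that its sum-rank weight decreases while only one parity check
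is lost, and the bound follows by induction. No use is made of skew
polynomials, determinants, linearized Reed-Solomon codes or duality for
maximum sum-rank distance codes. The defining set and the dimension of a
sum-rank BCH code, as well as the known lower bound on that dimension, are
then derived by linear algebra. All three results are obtained under their
original hypotheses.
\end{abstract}

\section{Introduction} \label{sec intro}

\IEEEPARstart{T}{he} sum-rank metric \cite{multishot} measures a vector by
cutting it into blocks and adding the ranks of the blocks. It interpolates
between the Hamming metric and the rank metric. To obtain good codes for it
over small fields, Mart{\'i}nez-Pe\~{n}as \cite{srbch} introduced
\textit{cyclic-skew-cyclic} (CSC) codes and, among them, \textit{sum-rank
BCH} (SR-BCH) codes. The central result of that work is the
\textit{sum-rank BCH bound} \cite[Th.~7]{srbch}: a CSC code with
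$\delta-1$ consecutive zeros has minimum sum-rank distance at least
$\delta$. It contains the classical BCH bound \cite{bose,hocquenghem} and
the full-length case of its rank-metric analogue \cite{chaussade}. Two
companion results give the defining set and dimension of an SR-BCH code
\cite[Th.~8]{srbch}, and an explicit lower bound on the dimension
\cite[Th.~9]{srbch}.

In this work, we prove the bound directly from the parity-check equations,
by repeating a single elimination step. We also give short proofs of the
two companion results.

\subsection{Related Proofs in the Literature} \label{subsec related}

The proof in \cite{srbch} embeds the code in the dual of a linearized
Reed-Solomon code, using Hilbert's Theorem 90 to check that the evaluation
points are admissible. It then invokes three results: linearized
Reed-Solomon codes are maximum sum-rank distance (MSRD)
\cite[Th.~4]{linearizedRS}, duals of MSRD codes are MSRD
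\cite[Th.~5]{supports}, and subfield subcodes inherit the distance
\cite[Th.~7]{universal}. The Roos and Hartmann-Tzeng bounds of Alfarano,
Lobillo, Neri and Wachter-Zeh \cite{alfarano} generalize the BCH bound, and
they too rest on the optimality of linearized Reed-Solomon codes.

The main difficulty thus lies in that optimality. It is usually deduced
from the count of roots of a skew polynomial by conjugacy classes, or from
the rank of a skew Vandermonde matrix, both going back to Lam and Leroy
\cite{lam,lam-leroy}. Accessible treatments are \cite{gopi,gorla}, and a
parity-check formulation is in \cite{moore}. Neri \cite{neri} obtains the
root count from eigenspaces, and also relates sum-rank weights to ranks of
Dickson-type matrices. In all of these approaches, a theorem on skew
polynomials or their matrices is established first and transferred to
codewords afterwards. Our induction runs on the codeword itself, so neither
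stage is needed.

The device that we use is old. Normalizing an entry of a linear relation to
$1$ and subtracting a conjugate relation is Artin's argument from Galois
theory \cite{artin}, and similar eliminations are familiar for Moore
matrices and Gabidulin codes \cite{gabidulin}. Our step can also be read as
applying one linear factor of an error-span polynomial, as used for
syndrome decoding in \cite{hormann}. What we contribute is the observation
that this step alone proves the bound, when the sum-rank weight is taken as
the quantity that decreases. For the exact dimension we use Galois descent,
a standard tool for subfield subcodes \cite{stichtenoth}.

\subsection{Main Results} \label{subsec main}

Theorem \ref{th main} bounds the weight of any nonzero solution of the
consecutive parity checks, and Corollary \ref{cor bch} is the sum-rank BCH
bound. Theorems \ref{th structure} and \ref{th lower} are
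\cite[Th.~8]{srbch} and \cite[Th.~9]{srbch}, respectively. Our proofs use
only linear algebra and basic facts on finite fields. The generator
matrices and the decoder in \cite{srbch} are not treated here.

\subsection{Organization}

Section \ref{sec prelim} fixes the notation. The bound is proven in Section
\ref{sec bound}, and SR-BCH codes are studied in Section \ref{sec codes}.
Section \ref{sec conclusion} contains final comments.

\section{Preliminaries and Notation} \label{sec prelim}

\subsection{The Fields and the Metric}

Let $q_0$ be a prime power, let $m$, $s$ and $\ell$ be positive integers,
and set $q=q_0^s$ and $n=\ell m$. As in \cite[Sec.~VII]{srbch}, we assume
that
$$ \ell \mid q-1 \quad \textrm{and} \quad \gcd(\ell,m)=1 . $$
We write
$$ \F=\F_{q_0^m}, \qquad K=\F_q, \qquad L=\F_{q^m}, $$
so that $[L:K]=m$ and $[L:\F]=s$. The automorphism $\sigma(y)=y^q$ of $L$
has order $m$ and fixed field $K$. An element $\beta\in L$ is
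\textit{normal} if $\beta,\sigma(\beta),\ldots,\sigma^{m-1}(\beta)$ are
linearly independent over $K$. In that case $\sigma(\beta)$ is normal too.
We denote by $\Omega\subseteq K$ the group of $\ell$th roots of unity, and
we fix a generator $a$ of $\Omega$ and an integer $b\geq 0$.

A vector $\bc\in L^n$ has entries $c_{i,j}$, where $0\leq i<\ell$ is the
block and $0\leq j<m$ is the position in the block. Its \textit{sum-rank
weight} is
$$ \wt(\bc)=\sum_{i=0}^{\ell-1}
\dim_K\langle c_{i,0},\ldots,c_{i,m-1}\rangle_K . $$
For $\bc\in\F^n$, the weight $\wt^0(\bc)$ is given by the same formula with
$\F_{q_0}$ in place of $K$. Elements that are independent over $K$ are
independent over its subfield $\F_{q_0}$, hence
\begin{equation} \label{eq weights}
\wt^0(\bc)\geq\wt(\bc).
\end{equation}
For a linear code $\C\subseteq\F^n$, we let ${\rm d}_{SR}^0(\C)$ be the
least value of $\wt^0$ on $\C\setminus\{\mathbf{0}\}$, or $\infty$ if
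$\C=\{\mathbf{0}\}$.

\subsection{CSC Codes and Their Defining Sets}

Reading $i$ modulo $\ell$ and $j$ modulo $m$, define two shifts by
$$ \varphi(\bc)_{i,j}=c_{i-1,j} \quad \textrm{and} \quad
\phi(\bc)_{i,j}=\sigma(c_{i,j-1}). $$
For $\alpha\in\Omega$ and $\gamma\in L$, let
$$ \bh(\alpha,\gamma)=\left(\alpha^i\sigma^j(\gamma)\right)_{i,j}\in L^n . $$
This vector depends $K$-linearly on $\gamma$. For the standard inner
product, a change of summation index gives
\begin{equation} \label{eq shifts}
\begin{split}
\varphi(\bc)\cdot\bh(\alpha,\gamma)
 &=\alpha\left(\bc\cdot\bh(\alpha,\gamma)\right),\\
\phi(\bc)\cdot\bh(\alpha,\gamma)
 &=\sigma\left(\bc\cdot\bh(\alpha,\gamma)\right).
\end{split}
\end{equation}

\begin{definition}[\textbf{\cite{srbch}}] \label{def csc}
A \textit{CSC code} is an $\F$-linear subspace $\C\subseteq\F^n$ that is
stable under $\varphi$ and $\phi$. Its \textit{defining set} $T_\C$
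consists of the pairs $(\alpha,\gamma)\in\Omega\times(L\setminus\{0\})$
such that $\bc\cdot\bh(\alpha,\gamma)=0$ for all $\bc\in\C$.
\end{definition}

\begin{remark}
In \cite{srbch}, the vector $\bc$ is written as $\sum c_{i,j}x^iz^j$, the
two shifts are left multiplication by $x$ and $z$, and the value of $\bc$
at $(\alpha,\gamma)$ equals
$\gamma^{-1}\,\bc\cdot\bh(\alpha,\gamma)$. The set $T_\C$ is defined there
as the zero set of a generator $g$ of the left ideal $\C$. This is the same
set as above: $\C$ contains $g$ and is spanned by its iterated shifts, and
by (\ref{eq shifts}) these vanish wherever $g$ does.
\end{remark}

\section{The Sum-Rank BCH Bound} \label{sec bound}

The following statement concerns a single vector, and no shift invariance
is assumed.

\begin{theorem} \label{th main}
Let $\delta\geq1$ and let $\beta\in L$ be normal. If a nonzero
$\bc\in L^n$ satisfies
\begin{equation} \label{eq checks}
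S_r:=\sum_{i,j}c_{i,j}\,a^{(b+r)i}\sigma^{j+r}(\beta)=0
\end{equation}
for $0\leq r\leq\delta-2$, then $\wt(\bc)\geq\delta$.
\end{theorem}

\begin{proof}
We use induction on $\delta$, for all normal elements at once. The case
$\delta=1$ is clear, so let $\delta\geq2$. Scaling $\bc$ affects neither
(\ref{eq checks}) nor the weight, so we may assume that $c_{u,v}=1$ for
some $u$ and $v$. Define $\bc'\in L^n$ by
$$ c'_{i,j}=a^i c_{i,j}-a^u\sigma(c_{i,j}). $$

\textit{1) The weight decreases.} The $i$th block of $\bc'$ is obtained by
applying the $K$-linear map $y\mapsto a^iy-a^u\sigma(y)$ to the entries of
the $i$th block of $\bc$, so no block gains rank. For $i=u$, this map sends
$c_{u,v}=1$ to $0$, so that block loses rank. Hence $\wt(\bc')<\wt(\bc)$.

\textit{2) Only one check is lost.} As $\sigma(a)=a$, we have
$$ \sum_{i,j}c'_{i,j}\,a^{(b+r)i}\sigma^{j+r+1}(\beta)
   =S_{r+1}-a^u\sigma(S_r)=0 $$
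for $0\leq r\leq\delta-3$. These are the equations (\ref{eq checks}) for
$\bc'$, with $\delta-1$ and $\sigma(\beta)$ in place of $\delta$ and
$\beta$.

\textit{3) The vector $\bc'$ is nonzero.} Otherwise
$\sigma(c_{i,j})=a^{i-u}c_{i,j}$ for all $i$ and $j$. Iterating $m$ times
gives $c_{i,j}=a^{(i-u)m}c_{i,j}$. Since $a^m$ has order $\ell$, all blocks
with $i\neq u$ vanish. The entries $c_{u,j}$ are fixed by $\sigma$, so they
lie in $K$. Then $S_0=0$ reads $\sum_j c_{u,j}\sigma^j(\beta)=0$, with
$c_{u,v}=1$, which contradicts the normality of $\beta$.

By 2), 3) and the induction hypothesis, $\wt(\bc')\geq\delta-1$. By 1),
$\wt(\bc)\geq\delta$.
\end{proof}

\begin{corollary}[\textbf{Sum-Rank BCH bound \cite[Th.~7]{srbch}}]
\label{cor bch}
Let $2\leq\delta\leq n$, let $\beta\in L$ be normal, and let
$\C\subseteq\F^n$ be a CSC code such that $T_\C$ contains
\begin{equation} \label{eq pairs}
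\left(a^{b+r},\sigma^r(\beta)\right), \quad 0\leq r\leq\delta-2 .
\end{equation}
Then ${\rm d}_{SR}^0(\C)\geq\delta$.
\end{corollary}

\begin{proof}
Every codeword satisfies (\ref{eq checks}) by Definition \ref{def csc}.
Apply Theorem \ref{th main} and (\ref{eq weights}).
\end{proof}

For $m=1$, the passage from $\bc$ to $\bc'$ is the usual elimination in a
Vandermonde system. For $\ell=1$, it is the map
$\bc\mapsto\bc-\sigma(\bc)$ of Artin's argument.

\begin{remark} \label{rem general}
The same three steps bound the distance of the dual of any linearized
Reed-Solomon code. Take $a_i\in L\setminus\{0\}$ with
$a_i\neq a_u\sigma(y)y^{-1}$ whenever $i\neq u$ and $y\neq0$. For each $i$,
take elements $\beta_{i,j}$ independent over $K$. Put
$\mathcal{D}_i(y)=a_i\sigma(y)$ and
$S_r=\sum_{i,j}c_{i,j}\mathcal{D}_i^r(\beta_{i,j})$, and use
$c'_{i,j}=a_ic_{i,j}-a_u\sigma(c_{i,j})$. Step 1 is unchanged. In step 2,
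$S_{r+1}-a_u\sigma(S_r)$ is the $r$th check of $\bc'$ for the data
$\sigma(a_i)$ and $\sigma(\beta_{i,j})$, which satisfy the same hypotheses.
In step 3, $c'_{i,j}=0$ and $c_{i,j}\neq0$ force $i=u$ and $c_{u,j}\in K$.
This argument is valid for any field $L$ and any automorphism $\sigma$ with
fixed field $K$.
\end{remark}

\section{Sum-Rank BCH Codes} \label{sec codes}

Fix $2\leq\delta\leq n$ and a normal element $\beta$, and write
$\bh_r=\bh(a^{b+r},\sigma^r(\beta))$ for $r\geq0$.

\begin{definition}[\textbf{Sum-Rank BCH codes \cite{srbch}}]
The SR-BCH code with prescribed distance $\delta$ is
$$ \C_\delta=\{\bc\in\F^n \mid \bc\cdot\bh_r=0,\ 0\leq r\leq\delta-2\}. $$
\end{definition}

By (\ref{eq shifts}), $\C_\delta$ is a CSC code. By Definition
\ref{def csc}, it is the largest one whose defining set contains
(\ref{eq pairs}). In particular, ${\rm d}_{SR}^0(\C_\delta)\geq\delta$.

Let $f_1,\ldots,f_t$ be the monic irreducible factors of $x^\ell-1$ in
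$\F[x]$. For $1\leq\nu\leq t$, put $d_\nu=\deg(f_\nu)$,
$$ \mathcal{J}_\nu=\{r \mid 0\leq r\leq\delta-2,\ f_\nu(a^{b+r})=0\}, $$
and $k_\nu=|\mathcal{J}_\nu|$.

\subsection{The Defining Set and the Dimension}

The automorphism $\tau(y)=y^{q_0^m}$ of $L$ has order $s$ and fixed field
$\F$. It commutes with $\sigma$, maps $K$ onto $K$, and permutes the roots
of each $f_\nu$ cyclically. We let it act on vectors entrywise. For
$\alpha\in\Omega$, define
$$ \V_\alpha=\left\langle \tau^w\sigma^r(\beta) \mid
\tau^w(a^{b+r})=\alpha \right\rangle_K \subseteq L, $$
where $0\leq w<s$ and $0\leq r\leq\delta-2$.

\begin{theorem}[\textbf{\cite[Th.~8]{srbch}}] \label{th structure}
For $\alpha\in\Omega$ and $\gamma\in L\setminus\{0\}$, we have
$(\alpha,\gamma)\in T_{\C_\delta}$ if, and only if, $\gamma\in\V_\alpha$.
Moreover, if $\alpha_\nu$ is any root of $f_\nu$, then
$$ \dim_\F(\C_\delta)=n-\sum_{\nu=1}^t d_\nu\dim_K(\V_{\alpha_\nu}). $$
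\end{theorem}

\begin{proof}
Let $\cH\subseteq L^n$ be the $L$-span of the vectors
$$ \tau^w(\bh_r)=\bh\left(\tau^w(a^{b+r}),\tau^w\sigma^r(\beta)\right), $$
with $w$ and $r$ as above. Since $\tau$ fixes $\F^n$, we have
$\C_\delta=\cH^\perp\cap\F^n$. The space $\cH^\perp$ is stable under
$\tau$, because $\cH$ is. Its reduced row echelon basis is unique, hence
fixed by $\tau$. This basis therefore lies in $\F^n$, and is an $\F$-basis
of $\C_\delta$. It follows that $\dim_\F(\C_\delta)=n-\dim_L(\cH)$, and
that $\cH$ is the set of all vectors in $L^n$ orthogonal to $\C_\delta$.

No vector has weight $n+1$, so Theorem \ref{th main}, applied with $n+1$ in
place of $\delta$, shows that $\bh_0,\ldots,\bh_{n-1}$ span $L^n$. For each
$\alpha\in\Omega$, extend a $K$-basis $\mathcal{B}'_\alpha$ of $\V_\alpha$
to a $K$-basis $\mathcal{B}_\alpha$ of $L$. By $K$-linearity in $\gamma$,
the $n$ vectors $\bh(\alpha,\gamma)$ with $\alpha\in\Omega$ and
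$\gamma\in\mathcal{B}_\alpha$ also span $L^n$, so they form a basis. For
the same reason, those with $\gamma\in\mathcal{B}'_\alpha$ span $\cH$.
Hence
$$ \dim_L(\cH)=\sum_{\alpha\in\Omega}\dim_K(\V_\alpha), $$
and expanding an arbitrary $\gamma\in L$ in $\mathcal{B}_\alpha$ shows that
$\bh(\alpha,\gamma)\in\cH$ exactly when $\gamma\in\V_\alpha$. Finally,
$\tau(\V_\alpha)=\V_{\tau(\alpha)}$, so $\dim_K(\V_\alpha)$ is the same for
all $d_\nu$ roots of $f_\nu$.
\end{proof}

To compare with the notation of \cite{srbch}, let $\alpha$ be a root of
$f_\nu$. For each $r\in\mathcal{J}_\nu$, there is a unique
$0\leq w_r<d_\nu$ with $\tau^{w_r}(a^{b+r})=\alpha$. Then $\V_\alpha$ is
spanned by the elements $\beta^{q_0^e}$ with
$$ e=sr+m(ud_\nu+w_r), \quad r\in\mathcal{J}_\nu, \quad 0\leq u<s/d_\nu , $$
which is the spanning set listed in \cite[Th.~8]{srbch}.

\subsection{The Lower Bound on the Dimension}

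The next bound follows by counting the elements of this spanning set. It
also has a direct proof that does not need Theorem \ref{th structure}.

\begin{theorem}[\textbf{\cite[Th.~9]{srbch}}] \label{th lower}
We have
$$ \dim_\F(\C_\delta)\geq n-\sum_{\nu=1}^t\min\{md_\nu,\,sk_\nu\}. $$
\end{theorem}

\begin{proof}
The code $\C_\delta$ is the intersection of the $t$ subspaces of $\F^n$
defined by the checks with $r\in\mathcal{J}_\nu$. The $\nu$th subspace is
the kernel of an $\F$-linear map to $L^{k_\nu}$, so its codimension is at
most $sk_\nu$. It contains every $\bc$ such that $f_\nu$ divides the $m$
polynomials $\sum_i c_{i,j}x^i$, so its codimension is also at most
$md_\nu$. Adding the codimensions gives the result.
\end{proof}

For $m=1$, both theorems give the usual dimension of a BCH code in terms of
cyclotomic cosets. For $\ell=s=1$, both give $n-\delta+1$, the dimension of
a Gabidulin code. In general they may differ.

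\begin{example}
Let $q_0=m=2$, $s=5$, $\ell=31$, $b=1$ and $\delta=10$. The nonempty sets
$\mathcal{J}_\nu$ are $\{0,1,3,7\}$, $\{2,5\}$, $\{4,8\}$ and $\{6\}$, each
with $d_\nu=5$. Theorem \ref{th lower} gives dimension at least $62-35=27$.
Choose $\beta\in\F_4\setminus\F_2$. Then $\sigma(\beta)=\beta^2$ and
$\beta\notin K$, so $\beta$ is normal. As $\tau(\beta)=\beta$, the
dimension of $\V_{\alpha_\nu}$ is the number of parities occurring in
$\mathcal{J}_\nu$. By Theorem \ref{th structure}, the dimension of the code
is $62-5(2+2+1+1)=32$.
\end{example}

\section{Conclusion and Open Problems} \label{sec conclusion}

We have seen that the sum-rank BCH bound follows from one elimination step,
which trades a parity check for at least one unit of weight. The defining
sets and dimensions of SR-BCH codes then require only linear algebra. We
close with two questions.

1) Can the Roos bound of \cite{alfarano} be given an equally short proof by
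elimination?

2) For given $q_0$, $m$, $s$, $\ell$, $b$ and $\delta$, which normal
elements $\beta$ maximize the dimension in Theorem \ref{th structure}?

\end{document}
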